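\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\begin{document}
\title{A short proof of the Ma--Zu theorem on the Erd\H{o}s--P\'osa property of long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Birmel\'e, Bondy and Reed conjectured that if any two cycles of length at least $\ell$ in a graph share a vertex, then at most $\ell$ vertices are needed to meet all such cycles.
Ma and Zu proved this with $3\ell/2+7/2$ in place of $\ell$.
We give a proof of their theorem that takes about a page and relies only on Menger's theorem.
One further claim lowers the bound to $4\ell/3+5$.
\end{abstract}

\section{Introduction}
Given a family $\mathscr{F}$ of graphs, a \emph{transversal} of $\mathscr{F}$ in a graph $G$ is a set of vertices meeting every subgraph of $G$ that belongs to $\mathscr{F}$.
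The family has the \emph{Erd\H{o}s--P\'osa property} if the absence of $k$ vertex-disjoint such subgraphs guarantees a transversal whose size is bounded in terms of $k$.
The name comes from the theorem of Erd\H{o}s and P\'osa \cite{EP} that cycles have this property.

Write $\mathscr{F}_\ell$ for the family of cycles with at least $\ell$ edges, where $\ell\geq3$.
For graphs with no $k$ vertex-disjoint members of $\mathscr{F}_\ell$, transversals of size $O(\ell k^2)$ were found by Birmel\'e, Bondy and Reed \cite{BBR}.
Fiorini and Herinckx \cite{FH} obtained $O(\ell k\log k)$, and Mousset, Noever, \v{S}kori\'c and Weissenberger \cite{MNSW} determined the correct order, $\ell k+k\log k$.

We are concerned with $k=2$, where an exact answer has been proposed.

\begin{conjecture}[Birmel\'e, Bondy and Reed \cite{BBR}]
For $\ell\geq3$, every graph in which any two cycles of $\mathscr{F}_\ell$ share a vertex has a transversal of $\mathscr{F}_\ell$ with at most $\ell$ vertices.
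\end{conjecture}

The graph $K_{2\ell-1}$ needs $\ell$ vertices.
The conjecture holds for $\ell=3$ by work of Lov\'asz \cite{Lov}, and for $\ell=4,5$ by work of Birmel\'e \cite{Bir}.
The first bound for all $\ell$ was $2\ell+3$, in \cite{BBR}.
It was followed by the bound $5\ell/3+29/2$ of Meierling, Rautenbach and Sasse \cite{MRS}, and then by the theorem below.
Our main purpose is to give a short proof of this theorem.

\begin{theorem}[Ma and Zu \cite{MZ}]\label{main}
For $\ell\geq3$, every graph in which any two cycles of $\mathscr{F}_\ell$ share a vertex has a transversal of $\mathscr{F}_\ell$ with at most $3\ell/2+7/2$ vertices.
\end{theorem}

Like Ma and Zu, we take a shortest cycle $C$ in $\mathscr{F}_\ell$, delete segments of $C$ so that paths between the remaining parts cannot be short, and apply Menger's theorem.
As far as we recall, this scheme, with two segments and four paths, already underlies the bound $2\ell+3$ in \cite{BBR}.
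Our length comparison \eqref{length} is the one made in Claim~A1 of \cite{MZ}.

The proof in \cite{MZ} positions three segments by means of two further extremal cycles.
It then examines how paths can attach to one of these cycles, in two separate cases with three claims each.
We avoid this analysis by fixing one segment and sliding a second one along $C$.
Each position gives a small separator, and the separators of some two consecutive positions together form a transversal.
Scanning along a path or cycle in this way is a familiar device.
It appears in work on brambles \cite{BBR2,RW} and in the linear decompositions of Robertson and Seymour \cite{RS}, which Norin, Steiner, Thomass\'e and Wollan \cite{NSTW} applied to transversals of longest paths.

In our proof the fixed segment may lie anywhere on $C$.
If its position is chosen with care, it can be shortened.
This gives a bound which, to our knowledge, is new.

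\begin{theorem}\label{extra}
For $\ell\geq3$, every graph in which any two cycles of $\mathscr{F}_\ell$ share a vertex has a transversal of $\mathscr{F}_\ell$ with at most $4\ell/3+5$ vertices.
\end{theorem}

General background on the Erd\H{o}s--P\'osa property can be found in the survey \cite{RT}.
Section~\ref{notation} fixes our notation, and Section~\ref{sec:main} contains the whole proof of Theorem~\ref{main}.
Section~\ref{sec:extra} supplies the extra step for Theorem~\ref{extra}.

\section{The notation}\label{notation}
Graphs are finite and simple, and \emph{disjoint} means having no common vertex.
The \emph{length} $\|W\|$ of a path $W$ is its number of edges.
We fix $\ell\geq3$ and put
\[h=\lceil\ell/2\rceil\geq2.\]
The cycles in $\mathscr{F}_\ell$ are \textbf{long}, and all other cycles are \textbf{short}.
A transversal always means a transversal of $\mathscr{F}_\ell$.

If $x$ and $y$ are distinct vertices of an oriented cycle $C$, the \emph{segment} $xCy$ is the path that runs forward along $C$ from $x$ to $y$.
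A \emph{$C$-path} is a path that joins two distinct vertices of $C$ and contains no other vertex and no edge of $C$.

For disjoint vertex sets $A$ and $B$, an \emph{$(A,B)$-path} has one end in $A$, the other in $B$, and no further vertex in $A\cup B$.
We use Menger's theorem \cite{Men} in the following form: if a graph has no $k$ pairwise disjoint $(A,B)$-paths, then some set of at most $k-1$ vertices meets every path from $A$ to $B$.

\section{Proof of Theorem \ref{main}}\label{sec:main}
Let $G$ be a graph in which any two long cycles meet.
Since $\ell+h+3\leq3\ell/2+7/2$, it is enough to find a transversal with at most $\ell+h+3$ vertices.
Suppose that there is none.

Take a shortest long cycle $C$ and orient it.
As $V(C)$ is a transversal, $C$ has more than $\ell+h+3$ vertices.
Let $X$ be a set of $\ell-3$ consecutive vertices of $C$.
List the other vertices in order as $v_1,\dots,v_m$, so that $X$ is the interior of $v_mCv_1$ (which is empty when $\ell=3$).
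Let $H$ be obtained from $G-X$ by deleting the edge $v_1v_m$, if it is present. Then
\begin{equation}\label{star}
\text{$W\cup v_bCv_a$ is long whenever $W\subseteq H$ is a $C$-path from $v_a$ to $v_b$ with $a<b$.}\tag{$*$}
\end{equation}
Indeed, $v_bCv_a$ contains $v_mCv_1$, which has length $\ell-2$.
So the cycle could be short only if $W$ were the single edge $v_1v_m$, and this edge is not in $H$.

Put $n=m-h+1$. For $0\leq i\leq n$, split $\{v_1,\dots,v_m\}$ into
\[
A_i=\{v_j: j\leq i\},\qquad Y_i=\{v_j: i<j<i+h\},\qquad B_i=\{v_j: j\geq i+h\}.
\]
The set $Y_i$ is the sliding segment. Note that $A_0=B_n=\emptyset$.

\begin{claim}\label{four}
For each $i$, the graph $H-Y_i$ has no four pairwise disjoint $(A_i,B_i)$-paths.
\end{claim}
\begin{proof}
Suppose that $W_1,\dots,W_4$ are such paths, where $W_k$ joins $v_{a_k}\in A_i$ to $v_{b_k}\in B_i$ and $a_1<a_2<a_3<a_4$.
Each $W_k$ is a $C$-path.
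By \eqref{star}, the cycle $W_k\cup v_{b_k}Cv_{a_k}$ is long, so it is no shorter than $C$. Hence
\begin{equation}\label{length}
\|W_k\|\geq b_k-a_k\geq h.
\end{equation}
If $b_j>b_k$ for some $j<k$, then the long cycle $W_j\cup v_{b_j}Cv_{a_j}$ is disjoint from the cycle $W_k\cup v_{a_k}Cv_{b_k}$, which has length at least $2h\geq\ell$ by \eqref{length}.
This is impossible, so $b_1<b_2<b_3<b_4$. But then
\[
W_1\cup W_2\cup v_{a_1}Cv_{a_2}\cup v_{b_1}Cv_{b_2}
\quad\text{and}\quad
W_3\cup W_4\cup v_{a_3}Cv_{a_4}\cup v_{b_3}Cv_{b_4}
\]
are disjoint cycles, and both are long by \eqref{length}, a contradiction (see Figure~\ref{fig}).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \s in {0,7}{
  \begin{scope}[xshift=\s cm]
  \draw[line width=7pt,gray!30] (235:1.6) arc (235:305:1.6);
  \draw[line width=7pt,gray!30] (70:1.6) arc (70:110:1.6);
  \draw (0,0) circle (1.6);
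  \node at (270:2.05) {$X$};
  \node at (90:2.05) {$Y_i$};
  \node at (0:2.05) {$A_i$};
  \node at (180:2.05) {$B_i$};
  \end{scope}}
\draw[very thick,blue] (205:1.6) arc (205:335:1.6) -- cycle;
\draw[very thick,orange] (25:1.6) arc (25:155:1.6) -- cycle;
\node at (0,-0.38) {$W_j$};
\node at (0,0.38) {$W_k$};
\begin{scope}[xshift=7cm]
\draw[very thick,blue] (-42:1.6) arc (-42:-20:1.6) -- (170:1.6) arc (170:130:1.6) -- cycle;
\draw[very thick,orange] (20:1.6) arc (20:55:1.6) -- (222:1.6) arc (222:195:1.6) -- cycle;
\end{scope}
\end{tikzpicture}
\caption{The disjoint long cycles in Claim~\ref{four}.}\label{fig}
\end{figure}

By Menger's theorem, some set $S_i$ of at most three vertices meets every path from $A_i$ to $B_i$ in $H-Y_i$. Put
\[Z_i=X\cup Y_i\cup S_i.\]
Then every path from $A_i$ to $B_i$ in $G-Z_i$ uses the edge $v_1v_m$.

\begin{claim}\label{side}
Let $D$ and $D'$ be long cycles in $G-Z_i$. If $D$ meets $B_i$, then $D'$ avoids $A_i$.
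\end{claim}
\begin{proof}
Otherwise the connected graph $D\cup D'$ contains a path from $A_i$ to $B_i$, so one of the two cycles contains the edge $v_1v_m$.
The rest of that cycle is a path in $G-Z_i$ from $v_1\in A_i$ to $v_m\in B_i$ that does not use this edge, a contradiction.
\end{proof}

For $1\leq i\leq n$ we have $Y_{i-1}\cup Y_i=\{v_i,\dots,v_{i+h-1}\}$, and so
\[|Z_{i-1}\cup Z_i|\leq|X|+h+6=\ell+h+3.\]
By our assumption, some long cycle $D_i$ avoids $Z_{i-1}\cup Z_i$.
Since $D_i$ meets $C$, it meets $A_{i-1}$ or $B_i$.
In particular, $D_1$ meets $B_1$, because $A_0$ is empty.
If $i<n$ and $D_i$ meets $B_i$, then $D_{i+1}$ avoids $A_i$ by Claim~\ref{side}, and therefore meets $B_{i+1}$.
By induction, $D_n$ meets the empty set $B_n$.
This contradiction proves Theorem~\ref{main}.\qed

\section{Proof of Theorem \ref{extra}}\label{sec:extra}
The value $|X|=\ell-3$ was needed in Section~\ref{sec:main} only to verify \eqref{star}.
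With $|X|+h+6$ in place of $\ell+h+3$, the same proof shows the following.
\begin{quote}
\emph{If $X$ is the interior of a segment of a shortest long cycle $C$ and \eqref{star} holds, then $G$ has a transversal with at most $|X|+h+6$ vertices.}
\end{quote}
We therefore look for a smaller set $X$ satisfying \eqref{star}.

We may assume that $G$ has a long cycle.
Let $C$ be a shortest one, oriented and of length $L$.
As $V(C)$ is a transversal, we may also assume that $L>4\ell/3+5$.
Put $t=\lfloor h/3\rfloor+1$.
Since $2t\leq(\ell+7)/3$, and $t=1$ when $\ell=3$, we have
\[2t<\ell\qquad\text{and}\qquad L-2t\geq\ell.\]

Call a segment of $C$ \textbf{bad} if it forms a short cycle with some $C$-path joining its ends.
Label the vertices of $C$ in order as $u_0,u_1,\dots$, with indices modulo $L$.
If bad segments exist, choose the labels so that a longest one is $u_0Cu_p$, where $p\leq\ell-2$ is its length.

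\begin{claim}\label{bad}
No bad segment contains $u_tCu_\ell$.
\end{claim}
\begin{proof}
Suppose that one does. Write it as $u_rCu_s$, of length $s-r$, where $r\leq t$ and $s\geq\ell$.
By the choice of $p$,
\[t<\ell-t\leq s-r\leq p\leq\ell-2.\]
It follows that $0<r<p<s\leq p+t<L$.
Thus $R_1=u_0Cu_r$ and $R_2=u_pCu_s$ are disjoint segments, each of length at most $t$.
Let $W$ and $W'$ be $C$-paths that form short cycles with $u_0Cu_p$ and $u_rCu_s$, respectively.
Then $\|W\|<\ell-p\leq s-p$ and $\|W'\|<\ell-(s-r)\leq r$, so
\begin{equation}\label{saving}
\|W\|+\|W'\|<\|R_1\|+\|R_2\|.
\end{equation}

If $W$ and $W'$ are disjoint, let $C'$ be the cycle $W\cup u_rCu_p\cup W'\cup u_sCu_0$.
It is shorter than $C$ by \eqref{saving}.

Otherwise $W$ and $W'$ share a vertex $z$, which lies outside $C$.
Cut both paths at $z$ and recombine the four pieces into a walk from $u_0$ to $u_r$ and a walk from $u_p$ to $u_s$.
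By \eqref{saving}, one of these walks is shorter than the segment $R_j$ with the same ends.
This walk contains a $C$-path between those ends.
Let $C'$ be obtained from $C$ by replacing $R_j$ with that path.

In either case, $C'$ is a cycle shorter than $C$ that keeps at least $L-2t\geq\ell$ edges of $C$.
This contradicts the choice of $C$.
\end{proof}

Now let $X$ be the interior of $u_tCu_\ell$, so that $v_m=u_t$ and $v_1=u_\ell$.
Every segment $v_bCv_a$ with $a<b$ contains $u_tCu_\ell$, so Claim~\ref{bad} gives \eqref{star}.
Since $|X|=\ell-t-1$, there is a transversal of size at most
\[
|X|+h+6=\ell+4+h-\lfloor h/3\rfloor\leq\ell+4+\frac{2h+2}{3}\leq\frac{4\ell}{3}+5.
\]
This proves Theorem~\ref{extra}.\qed

\end{document}
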